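\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\begin{document}

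\title{The $2$-adic deformation rings of complex conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the irreducible components in characteristic zero of the framed deformation ring of a mod $2$ representation of $\Gal(\CC/\RR)$ with values in an arbitrary, possibly disconnected, reductive group. We prove that the odd deformation rings are always non-zero, normal and Cohen--Macaulay with normal special fibre, and we give a closed formula for their Hilbert--Samuel multiplicities. An example in $\PGL_4$ shows that the other components need not be Cohen--Macaulay.
\end{abstract}

\section{Introduction}
Let $E$ be a finite extension of $\QQ_2$, with integers $\OO$, uniformizer $\pi$ and residue field $k$. Let $\GG$ be a smooth affine group scheme over $\OO$ whose identity component $G$ is split reductive and whose component group is finite constant, for example a split reductive group or an $L$-group. We fix a split maximal torus and a Borel subgroup $T\subset B\subset G$, with simple roots $\Delta$. Let
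\[\bar\rho\colon \Gal(\CC/\RR)=\{1,c\}\rightarrow \GG(k)\]
be a homomorphism with universal framed deformation ring $R^\square_{\bar\rho}$. We put $\bar x=\bar\rho(c)$ and let $H$ be the component of $\GG$ containing $\bar x$. By an involution we mean any element with square $1$. Let $C$ be a $G(\bar E)$-conjugacy class of involutions in $H(\bar E)$, defined over $E$. We write $R(C)$ for the reduced $\OO$-flat quotient of $R^\square_{\bar\rho}$ whose $\bar E$-points are the lifts $\rho$ with $\rho(c)\in C$.

To an involution $x\in H$ over an algebraically closed field we attach the smallest subset $J(x)\subset\Delta$ such that some parabolic subgroup $P$ of type $J(x)$ is opposite to $xPx^{-1}$, see \S\ref{sec:inv}. In characteristic zero this is the set of black nodes of the Satake diagram. We call $C$ \emph{odd} if $J(C)=\emptyset$. For $\GL_m$ this means that the trace is $0$ or $\pm1$, and for $\GSp_{2m}$ that the multiplier is $-1$. Every involution which inverts a maximal torus of the derived group of $G$ is odd.

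Patching arguments require knowledge of the components of the local deformation rings, and integral results also depend on their singularities. At finite places the unrestricted rings have been studied for general groups in \cite{DHKM}, \cite{BIP}, \cite{PQ}. At a real place they are formally smooth if the residue characteristic is odd. In residue characteristic $2$ this fails. For $\GL_2$ the odd ring was computed by Kisin \cite{Ki} and by Khare--Wintenberger \cite{KW}; it has a quadric singularity if $\bar x=1$. For $\GL_m$, normality and the Cohen--Macaulay property can be deduced from the theorem of Mehta--van der Kallen \cite{MvdK}, as is done for local models in \cite{PR}. For the dual groups of unitary groups, which occur in \cite{Th}, the odd involutions correspond to invertible symmetric matrices and no singularities appear. To our knowledge the problem has remained open for general groups. We solve it without any assumption on the root datum or on $\bar\rho$.

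\begin{Theorem}\label{Thm1}
The ring $R(C)$ is non-zero if and only if $J(C)\subset J(\bar x)$. In this case it is an integral domain of dimension $1+\dim C$, and $R(C)/\pi$ is geometrically irreducible and generically reduced.
\end{Theorem}

So for $E$ large enough the irreducible components of $\Spec R^\square_{\bar\rho}[\frac12]$ correspond to the classes $C$ with $J(C)\subset J(\bar x)$.

For the second theorem we need some notation. Let $\tau$ be the automorphism of $T$ induced by an element of $H$ which normalizes $T$ and takes $B$ to the opposite Borel subgroup. If $H=G$, then $\tau$ is the longest element of the Weyl group. For $J\subset\Delta$, with root system $\Phi_J$, we set
\[\Lambda=(1-\tau)X^*(T),\qquad \Lambda_J=\Lambda\cap\QQ\Phi_J.\]
Let $\mathcal D_J\subset\Lambda_J\otimes\RR$ be the cone of weights which are dominant for $\Phi_J$, and let $d\mu$ be the Lebesgue measure for which $\Lambda_J$ has covolume $1$. Kostant's cascade of $\Phi_J$ is obtained by taking the highest roots of the irreducible factors, passing to the roots orthogonal to them, and repeating. We let $h_J$ be the sum of the coroots of the cascade.

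\begin{Theorem}\label{Thm2}
Let $C$ be odd, let $\bar\rho$ be arbitrary with $\bar x\in H(k)$, and put $J=J(\bar x)$.
\begin{enumerate}
\item[(i)] $R(C)$ and $R(C)/\pi$ are non-zero normal Cohen--Macaulay domains.
\item[(ii)] The Hilbert--Samuel multiplicity of $R(C)/\pi$ is
\[e(R(C)/\pi)=\int_{\mathcal D_J}\ \prod_{\alpha\in\Phi_J^+}\frac{\langle\mu,\alpha^\vee\rangle}{\hgt(\alpha^\vee)}\ \exp\bigl(-\tfrac12\langle\mu,h_J\rangle\bigr)\,d\mu .\]
\end{enumerate}
\end{Theorem}

For the trivial representation the formula gives the following values.
\[
\begin{array}{c|cccccccc}
G&\PGL_2&\GL_2&\GL_3&\GL_4&\SO_5&\GSp_4&\GSp_6&G_2\\ \hline
e&1&2&6&28&5&10&124&14
\end{array}
\]
Oddness cannot be dropped from (i), see Proposition \ref{Prop3}. A consequence for global deformation rings is given in Corollary \ref{Cor}.

The proofs do not use the classification of involutions. In \S\ref{sec:inv} we solve the equation $x^2=1$ on the big cell of each parabolic subgroup. The study of conjugacy classes through Bruhat cells follows Springer \cite{Sp} and Cantarini--Carnovale--Costantini \cite{CCC}. In characteristic $2$ the involutions of the simple groups were classified in \cite{AS}, and their Bruhat cells were found case by case in \cite{Co}. In \S\ref{sec:normal} we degenerate the closure of an odd class to a multi-cone over the flag variety, using the filtration of Popov and Grosshans \cite{Gr}. The closest earlier work here is that of Bao--Song \cite{BS}. They construct an integral model of every symmetric space as a ring of invariants, and obtain its good filtration from canonical bases. Our question concerns instead the closure of the symmetric space inside the group, and the main point is to show that this closure has enough functions in characteristic $2$. The formula of \S\ref{sec:mult} is a local analogue of Brion's formula \cite{Br} for the degree of a spherical variety in characteristic zero.

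\section{The scheme of involutions}\label{sec:inv}
Let $X$ be the schematic closure of $C$ in $H$. It is integral, flat over $\OO$ and stable under conjugation by $G$. The ring $R^\square_{\bar\rho}$ is the completed local ring at $\bar x$ of the scheme of involutions in $H$. Since $X$ is excellent, it follows that
\[R(C)=\widehat{\OO}_{X,\bar x}\]
if $\bar x\in X(k)$, and that $R(C)=0$ otherwise. By faithfully flat descent, both theorems may be checked after replacing $E$ by a finite extension of the completion of its maximal unramified extension. So from now on \emph{$k$ is algebraically closed}, and we allow finite extensions of $E$. We may also conjugate $\bar x$ by $G(k)$.

Let $B=TU$ and let $B^-=TU^-$ be the opposite Borel subgroup. As $H$ is smooth it has an $\OO$-point. Multiplying it by an element of $G(\OO)$, we get $n\in H(\OO)$ which normalizes $T$ and takes $B$ to $B^-$. Then $n^2\in T(\OO)$, so that $\tau^2=1$. The involution $\lambda^*=-\tau\lambda$ of $X^*(T)$ preserves $\Delta$.

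For $J\subset\Delta$ let $P_J=U_JL_J$ be the standard parabolic subgroup and $P_J^-=U_J^-L_J$ its opposite. We have $nP_Jn^{-1}=P^-_{J^*}$. Hence an element of $H$ can take a parabolic subgroup of type $J$ to an opposite one only if $J=J^*$. For such $J$, the elements of $H$ which take $P_J$ to an opposite subgroup form the open subscheme
\[\Omega_J=P_JP_J^-n\cong U_J\times L_Jn\times U_J,\]
where the isomorphism is given by multiplication. Comparing $uyu'$ with its inverse in these coordinates, we find
\begin{equation}\label{eq:cell}
(uyu')^2=1\quad\Longleftrightarrow\quad u'=u^{-1}\ \text{ and }\ y^2=1 .
\end{equation}
The set $\Omega_J$ is the union of the cells $BwB^-n$ with $w$ in the Weyl group of $L_J$, so $\Omega_I\cap\Omega_J=\Omega_{I\cap J}$. The conjugacy class of an involution $x$ is irreducible. Hence there is a smallest $J=J^*$ such that the class meets $\Omega_J$, and this is $J(x)$. By \eqref{eq:cell}, $x$ is conjugate to an element of $L_{J(x)}n$.

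Let $M_J$ be the derived group and $Z_J$ the maximal central torus of $L_J$. For $J=J^*$ we consider the tori
\[A_J=\{z\tau(z)^{-1}: z\in Z_J\},\qquad A=A_\emptyset .\]
Conjugation by $z\in Z_J$ multiplies each element of $L_Jn$ by $z\tau(z)^{-1}$. In what follows $K$ denotes $k$ or $\bar E$. In characteristic different from $2$ the next lemma is classical \cite{Vu}, \cite{Sp}.

\begin{Lemma}\label{Lem1}
An involution $y\in L_J(K)n$ with $J(y)=J$ centralizes $M_J$.
\end{Lemma}
\begin{proof}
Let $\theta$ be conjugation by $y$ on $L=L_J$. It acts on the abstract Weyl group of $L$ and on its simple roots. Choose a Borel subgroup $B'$ of $L$ for which the relative position $w=\pos(B',\theta B')$ has maximal length. Then $\theta(w)=w^{-1}$. Let $I\subset J$ be the set of $\alpha$ with $s_\alpha w>w$.

Let $\alpha\in I$ and $s=s_\alpha$, and choose $B''$ with $\pos(B'',B')=s$. Then $\pos(B'',\theta B'')$ is $sw$ or $sw\theta(s)$, and maximality forces $sw\theta(s)<sw$. On the other hand $w\theta(s)=\theta(sw)^{-1}$ is longer than $w$. So $w(\theta\alpha)$ is a positive root which $s$ makes negative. This means that $w^{-1}\alpha=\theta\alpha$.

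Thus $w^{-1}$ maps $I$ onto the set of simple roots $\theta I$, and it maps $J\setminus I$ to negative roots. Let $w_I,w_J$ be the longest elements. Then $w^{-1}w_I$ makes every root of $J$ negative, so $w=w_Iw_J$ and $\theta I=-w_JI$. Let $Q\supset B'$ be the parabolic subgroup of $L$ of type $I$. It contains a Borel subgroup opposite to $\theta B'$, and $\theta Q$ has type $-w_JI$. Hence $\theta Q$ is opposite to $Q$. It follows that $QU_J$ is opposite to $yQU_Jy^{-1}=\theta(Q)U_J^-$, and the definition of $J(y)$ gives $I=J$.

Therefore $w=1$, so $\theta$ fixes every Borel subgroup of $L$. For $g\in M_J$ the element $g^{-1}\theta(g)$ then normalizes all Borel subgroups, so it lies in the finite centre of $M_J$. As $M_J$ is connected, it is trivial.
\end{proof}

\begin{Lemma}\label{Lem2}
The involutions in $L_J(K)n$ which centralize $M_J$ form finitely many cosets of $A_J(K)$. If $K=k$, they form at most one coset, and so they are all conjugate.
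\end{Lemma}
\begin{proof}
Let $y$ and $zy$ be two of them. Then $z$ is central in $L_J$ and $z\tau(z)=1$. Write $z=z_1z_2$ with $z_1\in Z_J(K)$ and $z_2\in M_J(K)$. As $y$ commutes with $z_2$, we get
\[z^2=z\tau(z)^{-1}=z_1\tau(z_1)^{-1}\in A_J(K).\]
The torus $T/A_J$ has finitely many $K$-points of order $2$, and none if $K=k$.
\end{proof}

\begin{Proposition}\label{Prop1}
Let $I=J(C)$. After enlarging $E$, there is an element $y\in C\cap L_I(\OO)n$. For any such $y$ the map $(u,a)\mapsto uayu^{-1}$ is an isomorphism
\[U_I\times A_I\cong X\cap\Omega_I .\]
The set $X(k)$ consists of the involutions $x\in H(k)$ with $J(x)\supset I$, and the class of the reduction $\bar y$ is dense in it. In particular $X_k$ is irreducible and generically smooth.
\end{Proposition}
\begin{proof}
By \eqref{eq:cell} the irreducible variety $C\cap\Omega_I$ is the product of $U_I$ and $C\cap L_In$. By Lemmas \ref{Lem1} and \ref{Lem2} the second factor is a single coset $A_I(\bar E)y_1$, and $y_1$ centralizes $M_I$. So $y_1$ normalizes $T$, and $y_1=tn'$ with $t\in T(\bar E)$ and $n'\in L_I(\OO)n$ normalizing $T$. Let $v\in X_*(T)\otimes\QQ$ be the valuation of $t$. On the root subgroup of $\alpha\in I$ the element $y_1$ acts trivially and $n'$ acts by a unit. Hence $\langle\alpha,v\rangle=0$, so $v\in X_*(Z_I)\otimes\QQ$. From $y_1^2=1$ we get $v+\tau v=0$, so $v\in X_*(A_I)\otimes\QQ$. Thus the coset contains an integral point $y$. The image of $U_I\times A_I$ is an $\OO$-flat closed subscheme of $\Omega_I$ with generic fibre $C\cap\Omega_I$, so it equals $X\cap\Omega_I$.

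If $x\in X(k)$, then $X$ meets the open set $\Omega_{J(x)}$. Hence $C$ meets it, and $J(x)\supset I$.

Conversely, let $x\in H(k)$ be an involution with $J=J(x)\supset I$. We may assume that $x\in L_J(k)n$, so that $x$ centralizes $M_J$. Since $\bar y\in L_J(k)n$, we can write $\bar y=uzx$ with $u\in M_J(k)$ and $z$ central in $L_J$. Then $1=u^2z\tau(z)$. So $u^2$ lies in the centre of $M_J(k)$, which has odd order. After moving a central factor from $u$ to $z$ we have $u^2=1$ and $(zx)^2=1$. Now $u$ is unipotent, so $1$ lies in the closure of its $M_J$-class. Therefore $zx$ lies in the closure of the class of $\bar y$. By Lemma \ref{Lem2}, $zx$ is conjugate to $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Proposition \ref{Prop1} gives the criterion for $R(C)\neq0$. Let $J=J(\bar x)\supset I$. As $X$ is flat and excellent, $R(C)$ has dimension $1+\dim C$, and Proposition \ref{Prop1} shows that $R(C)/\pi$ is generically reduced. It remains to prove that the normalizations of $X$ and of $(X_k)_{\rm red}$ have only one point over $\bar x$, since then the two completed local rings are domains.

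We may assume that $\bar x\in L_J(k)n$. By \eqref{eq:cell} and Proposition \ref{Prop1},
\begin{equation}\label{eq:slice}
X\cap\Omega_J\cong U_J\times X_J,
\end{equation}
where $X_J$ is the closure in $L_Jn$ of the $L_J$-class of $y$. The special fibre $X_{J,k}$ is generically smooth, and the $L_J$-class of $\bar y$ is dense in it.

Let $X'$ be the normalization of $X_J$ or of $(X_{J,k})_{\rm red}$. The action of the smooth group $L_J$ lifts to $X'$. In both cases $X'_k$ is equidimensional and finite over $X_{J,k}$, and the map is an isomorphism over the generic point of $X_{J,k}$. So the affine scheme $X'_k$ has a dense $L_J$-orbit, and hence only one closed orbit.

The orbit $A_J\bar x$ of $\bar x$ is closed. Its preimage in $X'_k$ consists of orbits of equal dimension, which are therefore closed. Thus the preimage is one orbit, and the stabilizer $M_J(k)Z_J(k)^\tau$ of $\bar x$ acts transitively on the finite fibre over $\bar x$. If $z\in Z_J(k)^\tau$, then $z^2$ lies in the torus $(1+\tau)Z_J$, and so does $z$ because $k$ has characteristic $2$. Hence the stabilizer is connected and the fibre is a single point.
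\end{proof}

\section{Normality}\label{sec:normal}
Let $C$ be odd. By Proposition \ref{Prop1} we can choose $n\in C$. Let $\theta$ be conjugation by $n$. We identify $G$ with $H$ by $g\mapsto gn$, so that conjugation becomes the action $g\cdot x=gx\theta(g)^{-1}$. Then $X$ is the closure of the orbit of $1$ in $G_E$, and
\begin{equation}\label{eq:open}
X\cap UTU^-=\{ua\theta(u)^{-1}\}\cong U\times A
\end{equation}
is dense in both fibres of $X$. This applies to any split reductive group $G$ with an involution $\theta$ preserving $T$ and exchanging $B$ and $B^-$. We write $X(G)$ when the group varies.

We first assume that $G$ is semisimple and simply connected. For a dominant weight $\lambda$ let $\nabla(\lambda)=\mathrm{Ind}_{B^-}^G\lambda$ be the dual Weyl module over $K$. Its dimension is given by Weyl's formula. For a subgroup $\Lambda'\subset X^*(T)$, with monoid of dominant elements $\Lambda'^+$, we have the $K$-algebra
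\[S(\Lambda')=\bigoplus_{\mu\in\Lambda'^+}\nabla(\mu).\]
We use three known facts.
\begin{enumerate}
\item[(a)] The products $\nabla(\lambda)\otimes\nabla(\lambda')\rightarrow\nabla(\lambda+\lambda')$ are surjective \cite{RR}.
\item[(b)] For dominant $\lambda$ there is a $G$-module $\mathcal T_\lambda$, finite free over $\OO$, with highest weight $\lambda$ of multiplicity one, such that $\mathcal T_\lambda\otimes K$ surjects onto $\nabla(\lambda)$ and its dual surjects onto $\nabla(-w_\Delta\lambda)$. The indecomposable tilting module has these properties \cite[II.E]{Ja}.
\item[(c)] Over $k$ the ring $S(\Lambda')$ is a finitely generated normal Cohen--Macaulay domain. Indeed, $S(X^*(T))$ is finitely generated and strongly $F$-regular \cite[Lemma 3.8]{Ha}, and $S(\Lambda')$ is its ring of invariants under a diagonalizable group scheme. Direct summands of strongly $F$-regular rings are strongly $F$-regular, hence normal and Cohen--Macaulay \cite[Thm.~3.1]{HH}.
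\end{enumerate}
Let $|\mu|=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle$. Let $N_K$ be the coordinate ring of $(X_K)_{\rm red}$, and let $F_i\subset N_K$ be the largest $G$-submodule all of whose weights satisfy $|\mu|\le i$. This is an exhaustive algebra filtration with $F_{-1}=0$. For dominant $\lambda$ we put $V_\lambda=\mathcal T_\lambda\otimes\mathcal T_\lambda^\vee$, where $G$ acts on the second factor through $\theta$. Matrix coefficients give a map of $G$-modules
\begin{equation}\label{eq:coef}
V_\lambda\rightarrow\OO[X],\qquad v\otimes\xi\mapsto\bigl(x\mapsto\langle\xi,x^{-1}v\rangle\bigr).
\end{equation}

\begin{Lemma}\label{Lem3}
The ring $N_K^U$ has a basis $(f_\mu)_{\mu\in\Lambda^+}$ with $f_\mu$ of weight $\mu$ and $f_\mu f_\nu=f_{\mu+\nu}$. We have $\gr N_K\cong S(\Lambda)$ as $G$-algebras. For $i=|\lambda+\lambda^*|$, the module $V_\lambda\otimes K$ maps into $F_i$ and onto $\nabla(\lambda+\lambda^*)\subset F_i/F_{i-1}$.
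\end{Lemma}
\begin{proof}
By \eqref{eq:open}, $N_K^U$ embeds into $K[A]$. The function $\lambda^{-1}|_A$ has weight $\lambda+\lambda^*$. Distinct characters of $A$ have distinct weights, since $T$ acts transitively on $A$. So the weights of $N_K^U$ lie in $\Lambda^+$ and have multiplicity one.

The fundamental weights form a basis of $X^*(T)$ which is permuted by $*$. Hence every $\mu\in\Lambda^+$ can be written as $\lambda+\lambda^*$ with $\lambda$ \emph{dominant}. Let $v_\lambda\in\mathcal T_\lambda$ be a highest weight vector and $\xi_\lambda$ the dual coordinate. The function
\begin{equation}\label{eq:fmu}
f_\mu(x)=\langle\xi_\lambda,x^{-1}v_\lambda\rangle
\end{equation}
is $U$-invariant and restricts to $\lambda^{-1}$ on $A$. This proves the first claim.

A vector in $F_i$ of weight $\mu$ with $|\mu|=i$ is $U$-invariant, so it is a multiple of $f_\mu$. Taking the coefficient of $f_\mu$ is a $B^-$-equivariant map from $F_i$ to the character $\mu$. Frobenius reciprocity gives a map of $G$-modules
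\[F_i\rightarrow\bigoplus_{\mu\in\Lambda^+,\ |\mu|=i}\nabla(\mu).\]
Its kernel is the largest submodule on which all these coefficients vanish, which is $F_{i-1}$. The maps are multiplicative, so $\gr N_K$ embeds into $S(\Lambda)$.

The weight $\mu=\lambda+\lambda^*$ has multiplicity one in $V_\lambda$, and all other weights $\nu$ of $V_\lambda$ satisfy $|\nu|<|\mu|$. So $V_\lambda\otimes K$ maps into $F_{|\mu|}$, and its image in $\gr N_K$ lies in $\nabla(\mu)$. This map to $\nabla(\mu)$ is non-zero by \eqref{eq:fmu}. By Frobenius reciprocity $\Hom_G(V_\lambda\otimes K,\nabla(\mu))$ has dimension one. By (a) and (b) it contains the surjection
\[V_\lambda\otimes K\rightarrow\nabla(\lambda)\otimes\nabla(\lambda^*)\rightarrow\nabla(\mu).\]
Hence our map is surjective.
\end{proof}

\begin{Proposition}\label{Prop2}
If $G$ is semisimple and simply connected, then $X_k$ is reduced, normal and Cohen--Macaulay.
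\end{Proposition}
\begin{proof}
Let $N_i\subset\OO[X]$ be the sum of the images of the maps \eqref{eq:coef} with $|\lambda+\lambda^*|\le i$. It is a finite free $\OO$-module. By Lemma \ref{Lem3} and induction on $i$, the module $N_i\otimes K$ maps onto $F_i\subset N_K$. For $K=\bar E$ this map is injective, and $\dim F_i$ is the same for both fields. So the map is injective for $K=k$ as well.

Let $N=\bigcup N_i$. We have shown that $N[\frac1\pi]=\OO[X][\frac1\pi]$ and that $N/\pi\cong N_k$. If $f\in\OO[X]$ and $\pi f\in N$, then $\pi f$ maps to zero in $N_k$, so $f\in N$. Hence $N=\OO[X]$, and $\OO[X]/\pi=N_k$ is reduced.

The Rees algebra $\mathcal R=\bigoplus_iF_it^i$ is a graded domain with $k$ in degree zero and $\mathcal R/t\cong S(\Lambda)$. By (c) it is finitely generated, and it is normal and Cohen--Macaulay at the irrelevant ideal, hence everywhere. The same then holds for $\mathcal R[t^{-1}]=N_k[t^{\pm1}]$ and for $N_k$.
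\end{proof}

Now let $G$ be arbitrary and let $G_{\rm sc}$ be the simply connected cover of its derived group. The involution $\theta$ lifts to $\tilde G=G_{\rm sc}\times Z_\Delta$. With the obvious notation, $X(\tilde G)=X(G_{\rm sc})\times A_\Delta$ and $\tilde A=A_{\rm sc}\times A_\Delta$. Let $D$ be the kernel of the isogeny of tori $\tilde A\rightarrow A$. It is finite flat and central in $\tilde G$. Translation by $D$ preserves the schematically dense open subset \eqref{eq:open} of $X(\tilde G)$, so $D$ acts freely on $X(\tilde G)$.

\begin{Lemma}\label{Lem4}
$X(G)\cong X(\tilde G)/D$.
\end{Lemma}
\begin{proof}
The map $X(\tilde G)/D\rightarrow G$ is finite. Its source is integral and $\OO$-flat, and the generic fibre maps onto the orbit of $1$. A finite monomorphism is a closed immersion, so it suffices to show that the map is a monomorphism.

Let $x$ and $dx$ be points of $X(\tilde G)$ over some $\OO$-algebra, with $d=(d_1,d_2)$ in the kernel of $\tilde G\rightarrow G$. We must show that $d\in\tilde A$. Clearly $d_2\in A_\Delta$. The equation $x\theta(x)=1$ holds on $X(\tilde G)$, so $d_1\tau(d_1)=1$. The cocharacter lattice of $T_{\rm sc}$ has a basis permuted by $-\tau$, namely the simple coroots. Thus $(T_{\rm sc},\tau)$ is a product of copies of $\mathbb G_m$ with $a\mapsto a^{-1}$ and of $\mathbb G_m^2$ with $(a,b)\mapsto(b^{-1},a^{-1})$. In both cases the schematic kernel of $1+\tau$ is the image of $1-\tau$. Hence $d_1\in A_{\rm sc}$.
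\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}(i)]
The ring $R(C)$ is non-zero by Theorem \ref{Thm1}. By Lemma \ref{Lem4} the map $X(\tilde G)_k\rightarrow X_k$ is faithfully flat, so $X_k$ is normal and Cohen--Macaulay by Proposition \ref{Prop2}. Both properties pass to the completed local ring $R(C)/\pi$. They then pass to $R(C)$, because $\pi$ is not a zero divisor.
\end{proof}

\begin{Proposition}\label{Prop3}
Let $\GG=\PGL_4$, let $\bar\rho$ be trivial and let $C$ be the class of $\mathrm{diag}(-1,1,1,1)$. Then $R(C)$ is neither normal nor Cohen--Macaulay.
\end{Proposition}
\begin{proof}
The argument works for finite $k$ as well. Let $X'$ be the closure of the class of the same matrix in $\GL_4$. The determinant is $-1$ on $X'$, so $X'\rightarrow X$ is finite. It is bijective on $\bar E$-points, hence birational. If $R(C)$ were normal, the map would be an isomorphism over a neighbourhood of $1$, and so it would be injective on the tangent space of $X'_k$ at $1$.

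A transvection $1+\bar v\otimes\bar\xi$ in characteristic $2$ lifts to an element $1+v\otimes\xi$ with $\xi(v)=-2$, which lies in $X'$. So the tangent space contains all nilpotent matrices of rank one. They span $\mathfrak{sl}_4(k)$, which contains the identity matrix. But the identity matrix maps to zero in the Lie algebra of $\PGL_4$. Hence $R(C)$ is not normal.

The ring $R(C)[\frac12]$ is regular, as $C$ is smooth and closed in $G_E$. By Theorem \ref{Thm1}, $R(C)/\pi$ is generically reduced. So $R(C)$ is regular in codimension one, and by Serre's criterion it is not Cohen--Macaulay.
\end{proof}

\section{The multiplicity}\label{sec:mult}
Let $C$ be odd and $n\in C$. We put $J=J(\bar x)$ and $L=L_J$, and assume that $\bar x\in L(k)n$, so that $\bar x$ centralizes $M_J$. If $J=\emptyset$, then $X$ is smooth at $\bar x$ and the integral in Theorem \ref{Thm2} is $1$. So let $J\neq\emptyset$. In this section we work over $k$. Dominance, $\nabla(\mu)$ and $|\mu|$ refer to $L_{\rm sc}$, and we write
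\[\ell(\mu)=\tfrac12\langle\mu,h_J\rangle .\]

The scheme $X_J$ in \eqref{eq:slice} is $X(L)$, and Lemma \ref{Lem4} for $L$ gives $X_J=(X(L_{\rm sc})\times A_J)/D$. As $A_J$ embeds into $L$, the group $D$ embeds into $L_{\rm sc}$. Hence
\[X_{J,k}\rightarrow Y:=X(L_{\rm sc})_k/D\]
is an $A_J$-torsor, and in particular smooth. Let $\mm\subset k[Y]$ be the ideal of the image of $\bar x$. It is stable under $L_{\rm sc}$, and by \eqref{eq:slice}
\[e(R(C)/\pi)=e(k[Y]_\mm).\]

The diagonalizable group $D$ acts on the image of $V_\lambda$ in $k[X(L_{\rm sc})]$ through $\lambda^{\pm1}$. This character is trivial if and only if the character $(\lambda,0)$ of $A_{\rm sc}\times A_J$ descends to $A$, that is, if and only if $\lambda+\lambda^*\in\Lambda$. Taking $D$-invariants in Lemma \ref{Lem3} and using Proposition \ref{Prop2}, we obtain
\begin{equation}\label{eq:grY}
\gr k[Y]\cong S(\Lambda_J),\qquad k[Y]^{U\cap L}=\bigoplus_{\mu\in\Lambda_J^+}kf_\mu .
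\end{equation}

Let $\beta_1,\dots,\beta_s$ be the cascade of $\Phi_J$. We need the following results of Kostant \cite{Ko}. The $\beta_i$ are strongly orthogonal, and the product of their reflections is $w_J$. In characteristic zero, the sum of non-zero root vectors for $-\beta_1,\dots,-\beta_s$ has a dense orbit in $\mathrm{Lie}(L)/\mathrm{Lie}(B\cap L)$ under $B\cap L$.

Since $\bar x$ centralizes $M_J$, the element $n$ acts on $M_J$ by an inner automorphism. So $\tau$ acts on $\Phi_J$ as $w_J$. It follows that $\Lambda_J\otimes\RR$ has the orthogonal basis $\beta_1,\dots,\beta_s$, and that $\ell$ is positive on $\mathcal D_J\setminus\{0\}$.

\begin{Lemma}\label{Lem5}
Let $\mu\in\Lambda_J^+$.
\begin{enumerate}
\item[(i)] If $f_\mu\in\mm^j$, then $j\le\ell(\mu)$.
\item[(ii)] If $\mu\in2\ZZ\Phi_J$, then $f_\mu\in\mm^{\ell(\mu)}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
As $f_\mu^r=f_{r\mu}$, we may assume also in (i) that $\lambda=\mu/2$ lies in $\ZZ\Phi_J$. Then $\mu=\lambda+\lambda^*$. Let $L_{\rm ad}$ be the split adjoint group of type $\Phi_J$ over $\ZZ$, with Borel subgroup $B_{\rm ad}$ and unipotent radical $U_{\rm ad}$. Let $\delta\in\ZZ[L_{\rm ad}]$ send $g$ to the coefficient of the lowest weight vector in $g^{-1}v_\lambda$, taken in the Weyl module of highest weight $\lambda$. It is an eigenfunction for left and right translation by $B_{\rm ad}$.

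Let $q\colon L_kn\rightarrow L_{{\rm ad},k}$ send $l\bar x$ to the image of $l$. Then $q(\bar x)=1$, and $q(n)$ represents $w_J$. So by \eqref{eq:fmu} the pullback of $f_\mu$ to $X_{J,k}$ is $\delta\circ q$, up to a non-zero scalar.

Consider the curve $\gamma(t)=\prod_iu_{-\beta_i}(t)$, where $u_\alpha$ denotes the root homomorphism. The copies of $\SL_2$ attached to the $\beta_i$ commute with each other, and
\[\begin{pmatrix}1&0\\t&1\end{pmatrix}=\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}\begin{pmatrix}t^{-1}&0\\0&t\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix}.\]
So $\gamma(t)\in U_{\rm ad}\,h_J(t)^{-1}\dot w_J\,U_{\rm ad}$ for $t\neq0$, with a fixed representative $\dot w_J$ of $w_J$. Therefore
\begin{equation}\label{eq:curve}
\delta(\gamma(t))=\pm t^{\langle\lambda,h_J\rangle}=\pm t^{\ell(\mu)}.
\end{equation}

Over $k$ the element $\gamma(t)\in M_J$ is an involution which commutes with $\bar x$. By Proposition \ref{Prop1}, $X(k)$ contains every involution in $H(k)$. So $t\mapsto\gamma(t)\bar x$ is a curve in $X_{J,k}$ through $\bar x$. By \eqref{eq:curve}, $f_\mu$ vanishes along it to order exactly $\ell(\mu)$. This proves (i).

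For (ii) let $\delta_0$ be the initial form of $\delta$ at the identity over $\CC$. It is a non-zero $B_{\rm ad}$-eigenfunction on $\mathrm{Lie}(L_{\rm ad})/\mathrm{Lie}(B_{\rm ad})$. So it does not vanish on the dense orbit, which contains $\gamma'(0)$. By \eqref{eq:curve}, $\delta_0$ has degree $\ell(\mu)$. The quotients of $\ZZ[L_{\rm ad}]$ by the powers of the augmentation ideal are torsion free. Hence $\delta$ vanishes at the identity to order at least $\ell(\mu)$ over $\ZZ$, and so over $k$. Thus $f_\mu$ vanishes to at least this order at $\bar x\in X_{J,k}$. As $X_{J,k}\rightarrow Y$ is smooth, we get $f_\mu\in\mm^{\ell(\mu)}$.
\end{proof}

\begin{Lemma}\label{Lem6}
There is a constant $b$ such that for all $j$
\[\sum_{\mu\in\Lambda_J^+,\ \ell(\mu)<j}\dim\nabla(\mu)\ \le\ \dim_k k[Y]/\mm^j\ \le\sum_{\mu\in\Lambda_J^+,\ \ell(\mu)<j+b}\dim\nabla(\mu).\]
\end{Lemma}
\begin{proof}
Let $S=S(\Lambda_J)$ and let $\fa_j=\gr(\mm^j)\subset S$, using \eqref{eq:grY}. These are $L_{\rm sc}$-stable ideals with $\fa_i\fa_j\subset\fa_{i+j}$ and $\dim S/\fa_j=\dim k[Y]/\mm^j$.

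Suppose that $\fa_j$ meets $\bigoplus_{\ell(\mu)<j}\nabla(\mu)$ non-trivially. The intersection contains an eigenvector of the Borel subgroup, hence the class of some $f_\mu$ with $\ell(\mu)<j$. This class lifts to a vector of weight $\mu$ in $\mm^j\cap F_{|\mu|}$, which can only be $f_\mu$. This contradicts Lemma \ref{Lem5}(i), and the first inequality follows.

Choose $\nu_1,\dots,\nu_r\in\Lambda_J^+\cap2\ZZ\Phi_J$ which span the cone $\mathcal D_J$. Let $W_i\subset\nabla(\nu_i)$ be the submodule generated by the highest weight vector. By Lemma \ref{Lem5}(ii) we have $W_i\subset\fa_{\ell(\nu_i)}$. We claim that $S$ is a finite module over $\mathcal P=\Sym(W_1\oplus\dots\oplus W_r)$.

Let $\mathcal B$ be the flag variety of $L$ and write $\nabla(\mu)=H^0(\mathcal B,\mathcal L_\mu)$. By homogeneity, $W_i$ generates the line bundle $\mathcal L_{\nu_i}$. The monoid $\Lambda_J^+$ is a finite union of translates of $\sum_i\NN\nu_i$. Hence $\bigoplus_{\mu\in\Lambda_J^+}\mathcal L_\mu$ defines a coherent sheaf on $\mathcal B\times\Spec\mathcal P$. Its module of global sections is $S$, and the claim follows because $\mathcal B$ is proper.

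Choose finitely many $\Lambda_J$-homogeneous generators of $S$ over $\mathcal P$, and let $b$ bound the values of $\ell$ on their degrees. An element of $\mathcal P$ of degree $\nu$ maps to $\fa_{\ell(\nu)}$. Therefore $\nabla(\mu)\subset\fa_j$ whenever $\ell(\mu)\ge j+b$, which is the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}(ii)]
By Weyl's formula $\dim\nabla(\mu)$ is a polynomial in $\mu$ with leading form
\[P(\mu)=\prod_{\alpha\in\Phi_J^+}\frac{\langle\mu,\alpha^\vee\rangle}{\hgt(\alpha^\vee)}.\]
This form is not identically zero on $\mathcal D_J$, as $\mathcal D_J$ contains the sum of the roots in $\Phi_J^+$. Let $d=s+|\Phi_J^+|$. Both sums in Lemma \ref{Lem6} are asymptotic to $j^d\int_{\mathcal D_J\cap\{\ell\le1\}}P\,d\mu$. Since $P$ is homogeneous of degree $d-s$, we conclude that
\[e(k[Y]_\mm)=d!\int_{\mathcal D_J\cap\{\ell\le1\}}P\,d\mu=\int_{\mathcal D_J}P\exp(-\ell)\,d\mu.\qedhere\]
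\end{proof}

\begin{Remark}
Let $\bar\rho$ be trivial, so that $J=\Delta$. For $\GSp_4$ the cascade is a basis of $\Lambda$. Writing $\mu=a\beta_1+b\beta_2$, we get
\[e=\frac83\int_{a\ge b\ge0}ab(a^2-b^2)\exp(-a-b)\,da\,db=10 .\]
For $G_2$ we have $\Lambda=2X^*(T)$. Writing $\mu=2a\omega_1+2b\omega_2$, we get $\ell(\mu)=2a+2b$ and
\[P(\mu)=\tfrac{2^6}{120}\,ab(a+b)(a+2b)(a+3b)(2a+3b),\]
which gives $e=14$. The other entries of the table are obtained in the same way.
\end{Remark}

Finally we return to a finite residue field $k$.

\begin{Corollary}\label{Cor}
Let $\Gamma$ be the Galois group of the maximal extension of $\QQ$ unramified outside $2$ and $\infty$, and let $\bar r\colon\Gamma\rightarrow\GG(k)$ be a continuous homomorphism whose image is a $2$-group. Let $C$ be an odd class in the component of $\bar r(c)$. Then the ring of framed deformations of $\bar r$ whose restriction to $\{1,c\}$ factors through $R(C)$ is an $\OO$-flat normal Cohen--Macaulay domain of dimension $1+\dim G+\dim C$. The multiplicity of its special fibre is given by Theorem \ref{Thm2}.
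\end{Corollary}
\begin{proof}
Every deformation factors through the maximal pro-$2$ quotient of $\Gamma$. By a theorem of Markshaitis, see \cite[Ch.~11]{Koch}, this is the free pro-$2$ product of $\ZZ_2$ and $\{1,c\}$. So the ring is a power series ring in $\dim G$ variables over $R(C)$.
\end{proof}

\begin{thebibliography}{DHKM}
\bibitem[AS]{AS} M. Aschbacher, G. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. 63 (1976).
\bibitem[BS]{BS} H. Bao, J. Song, \emph{Coordinate rings on symmetric spaces}, arXiv:2402.08258.
\bibitem[BIP]{BIP} G. B\"ockle, A. Iyengar, V. Pa\v{s}k\=unas, \emph{On local Galois deformation rings}, Forum Math. Pi 11 (2023).
\bibitem[Br]{Br} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989).
\bibitem[CCC]{CCC} N. Cantarini, G. Carnovale, M. Costantini, \emph{Spherical orbits and representations of $U_\varepsilon(\mathfrak g)$}, Transform. Groups 10 (2005).
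\bibitem[Co]{Co} M. Costantini, \emph{A classification of unipotent spherical conjugacy classes in bad characteristic}, arXiv:0906.5063.
\bibitem[DHKM]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, \emph{Moduli of Langlands parameters}, arXiv:2009.06708.
\bibitem[Gr]{Gr} F. Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. 107 (1992).
\bibitem[Ha]{Ha} M. Hashimoto, \emph{Good filtrations and strong $F$-regularity of the ring of $U_P$-invariants}, arXiv:1010.1606.
\bibitem[HH]{HH} M. Hochster, C. Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France 38 (1989).
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[KW]{KW} C. Khare, J.-P. Wintenberger, \emph{Serre's modularity conjecture (II)}, Invent. Math. 178 (2009).
\bibitem[Ki]{Ki} M. Kisin, \emph{Modularity of $2$-adic Barsotti--Tate representations}, Invent. Math. 178 (2009).
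\bibitem[Koch]{Koch} H. Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.
\bibitem[Ko]{Ko} B. Kostant, \emph{The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group}, Mosc. Math. J. 12 (2012).
\bibitem[MvdK]{MvdK} V. B. Mehta, W. van der Kallen, \emph{A simultaneous Frobenius splitting for closures of conjugacy classes of nilpotent matrices}, Compositio Math. 84 (1992).
\bibitem[PR]{PR} G. Pappas, M. Rapoport, \emph{Local models in the ramified case I. The EL-case}, J. Algebraic Geom. 12 (2003).
\bibitem[PQ]{PQ} V. Pa\v{s}k\=unas, J. Quast, \emph{On local Galois deformation rings: generalised reductive groups}, arXiv:2404.14622.
\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. 79 (1985).
\bibitem[Sp]{Sp} T. A. Springer, \emph{Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985).
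\bibitem[Th]{Th} J. Thorne, \emph{A $2$-adic automorphy lifting theorem for unitary groups over CM fields}, Math. Z. 285 (2017).
\bibitem[Vu]{Vu} T. Vust, \emph{Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes}, Bull. Soc. Math. France 102 (1974).
\end{thebibliography}

\end{document}
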